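\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{Rq}[theo]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\title{Finding Kadison--Singer partitions online}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $m$ positive semi-definite matrices, of trace at most $\delta$ and sum at most the identity, arrive one at a time, and that each must be placed at once in one of $r$ parts. We show that when $r\gg\log m$, a simple rule keeps every part below $(1+o(1))(1/\sqrt r+\sqrt\delta)^2$. This is the bound of Marcus--Spielman--Srivastava, and its constant cannot be improved even offline. We also obtain an online Feichtinger theorem with an asymptotically optimal number of parts, and a ``power of two choices'' theorem for arbitrary matrix-valued balls.
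\end{abstract}

\maketitle

\section{Introduction}

Marcus, Spielman and Srivastava solved the Kadison--Singer problem by proving the following strong form of a conjecture of Weaver \cite{We}.

\begin{theo}[\cite{MSS}; see \cite{Br} for arbitrary rank]\label{MSS}
Let $B_1,\dots,B_m$ be positive semi-definite $n\times n$ matrices with $\Tr B_t\le\delta$ and $\sum_tB_t\preceq I$. For every $r$, they can be divided into $r$ parts whose sums $A_1,\dots,A_r$ satisfy
$$\max_i\|A_i\|\le\Big(\frac1{\sqrt r}+\sqrt\delta\Big)^2.$$
\end{theo}

Much work has gone into constructing such partitions; see for instance \cite{AOSS} and the recent preprint \cite{Walk}. These procedures need the whole sequence in advance. If each matrix has to be placed when it arrives, one can choose its part uniformly at random. The inequalities of Rudelson \cite{Ru} and Tropp \cite{Tr} then give the bound $\frac1r+C\sqrt{\delta\log n/r}+C\delta\log n$. This is the best online guarantee we know of for general sequences. (For online balancing of \emph{random} matrices, see \cite{KL}.) The problem we consider is whether the logarithm, whose removal is the whole content of Theorem~\ref{MSS}, can be removed online.

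We have not seen this problem recorded as a formal conjecture, but its combinatorial relatives are classical. Bar-Noy, Motwani and Naor \cite{BMN} conjectured that Vizing's edge colouring theorem holds online, up to a factor $1+o(1)$, as soon as the number of colours is much larger than the logarithm of the size of the graph. This was proved by Blikstad, Svensson, Vintan and Wajc \cite{BSVW}. We show that Theorem~\ref{MSS} behaves in the same way.

\begin{defi}
An \emph{online rule} receives $B_1,B_2,\dots$ in order and assigns $B_t$ irrevocably to one of $r$ parts before seeing $B_{t+1}$. It knows the parameters of the problem and may use randomness. The sequence is arbitrary, but it is fixed independently of this randomness.
\end{defi}

All matrices are $n\times n$, real or complex, and $m\ge2$. We write $A_i(t)$ for the sum of the matrices in part $i$ after $t$ steps, $A_i=A_i(m)$, and $S_t=B_1+\dots+B_t$. Our main result is the following.

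\begin{theo}\label{main}
Let $\eps\in(0,1]$, $\delta>0$ and $r\ge500\,\eps^{-3}\log m$. There is a polynomial time online rule such that, for all positive semi-definite $B_1,\dots,B_m$ with $\Tr B_t\le\delta$ and $S_m\preceq I$, with probability at least $1-1/m$,
$$\max_i\|A_i\|\le(1+\eps)\Big(\frac1{\sqrt r}+\sqrt\delta\Big)^2.$$
\end{theo}

The proof is elementary and does not use Theorem~\ref{MSS}. We make no claim for $r$ of smaller order than $\log m$, and we do not know the exact threshold.

The same method handles the Feichtinger form of the Kadison--Singer problem. A family $(v_t)_{t\in T}$ has \emph{lower Riesz bound} $\alpha$ if $\|\sum_{t\in T}c_tv_t\|^2\ge\alpha\sum_{t\in T}|c_t|^2$ for all scalars $c_t$.

\begin{theo}\label{riesz}
Let $\alpha\in(0,1)$, $\eps\in(0,1]$, $\beta\ge1$ and
$$r\ge\max\Big\{\frac{(1+\eps)\beta}{(1-\sqrt\alpha)^2},\ \frac{64\log m}{\eps^2\sqrt\alpha}\Big\}.$$
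There is a polynomial time online rule which, for all unit vectors $v_1,\dots,v_m$ with $\sum_tv_tv_t^*\preceq\beta I$, produces with probability at least $1-1/m$ a partition into $r$ parts, each with lower Riesz bound $\alpha$.
\end{theo}

Taking $\alpha=\eps^2$, we see that $(1+O(\eps))\beta$ parts suffice once $\beta\ge\eps^{-3}64\log m$. The example of $\beta$ equal vectors shows that $\beta$ parts are needed. The offline theorem of Bownik, Casazza, Marcus and Speegle \cite{BCMS} holds for every $\beta$, but uses a larger constant times $\beta$ parts. Note also that $(1-\sqrt\alpha)^2/\beta$ is the proportion of the vectors that the restricted invertibility theorem of \cite{SS} puts in a \emph{single} such part.

Finally, we restrict the rule as in the balanced allocations of Azar, Broder, Karlin and Upfal \cite{ABKU}. Each $B_t$ now comes with $d$ independent uniformly random parts, and must go to one of them. Broder and Mitzenmacher \cite{BM} studied this model for balls which are uniformly random $0$--$1$ vectors of given weight. We allow arbitrary vectors and, more generally, matrices that need not commute.

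\begin{theo}\label{choices}
For every $K\ge1$ there is a constant $C_K$ with the following property. Let $d\ge2$, $r\ge3$, $1\le L\le r^{1/3}$ and $m,n\le r^K$. There is an online rule with $d$ choices such that, for all positive semi-definite $B_1,\dots,B_m$ with $\Tr B_t\le1$ and $S_m\preceq LrI$, with probability at least $1-1/r$,
$$\max_i\|A_i\|\le(1+\sqrt L)^2+\frac{\log\log r}{\log d}+C_K\qquad\text{if }d\ge3.$$
For $d=2$ the same holds with $200\sqrt L$ added to the right-hand side.
\end{theo}

Here $(1+\sqrt L)^2$ is the bound of Theorem~\ref{MSS} in this normalization.

Our tool is the barrier method of Batson, Spielman and Srivastava \cite{BSS}. Summands of arbitrary rank are controlled through the quantity $\|B^{1/2}RB^{1/2}\|$, where $R$ is the resolvent, as in \cite{SHS} and, for random summands, \cite{Yo}. From the online row sampling of Cohen, Musco and Pachocki \cite{CMP} we take the idea of moving a matrix barrier in the direction of the arriving matrix, so that the resolvent is a supermartingale. In sampling one can afford to keep an awkward vector. In a partition, every matrix needs a part that can absorb it. The new step is to prove that there are always many such parts: the $r$ resolvents are negatively correlated, which turns a bound on their means into a binomial tail bound. Martingales of acceptance probabilities play a comparable role in \cite{BSVW}, and the levels in Section~\ref{sec-choices} are modelled on the layered induction of \cite{ABKU}.

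In Section~\ref{sec-ex} we discuss examples and optimality. In Section~\ref{sec-main} we deduce Theorem~\ref{main} from an inequality valid at all times (Theorem~\ref{loewner}). That inequality is proved in Section~\ref{sec-loewner} using a concentration result (Theorem~\ref{conc}), whose proof is in Section~\ref{sec-conc}. Sections~\ref{sec-riesz} and~\ref{sec-choices} contain the proofs of Theorems~\ref{riesz} and~\ref{choices}.

\section{Examples and optimality}\label{sec-ex}

\subsection{Balls and bins}
Take $n=1$, $m=r$ and $B_t=1$. Uniformly random assignment gives a maximum load of order $\log r/\log\log r$, whereas Theorem~\ref{MSS} gives $4$. For fixed $d\ge2$, every online rule with $d$ choices has maximum load at least $\log\log r/\log d-O(1)$ with high probability \cite{ABKU}. So for $L=1$, Theorem~\ref{choices} is optimal up to the additive constant.

\subsection{The constant}
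A standard Gaussian example shows that the constant in Theorem~\ref{main} is optimal, even offline, in the range where the theorem applies. To compare the two statements, take $\delta=1/(Lr)$.

\begin{prop}\label{sharp}
Let $L,\eps>0$. For all large $r$ there are $m\le2Lr^3$ vectors $v_t$ of norm at most $1$, with $\sum_tv_tv_t^*\preceq LrI$, such that every partition into $r$ parts satisfies $\max_i\|A_i\|\ge(1-\eps)(1+\sqrt L)^2$.
\end{prop}

\begin{proof}
Fix $\eta\in(0,1)$. Put $n=r^2$, $k=\lceil Ln\rceil$ and $m=rk$, and let $g_1,\dots,g_m$ be independent with law $N(0,I_n/n)$. By the usual Gaussian estimates \cite{DS}, with probability tending to one we have
$$\max_t\|g_t\|^2\le1+\eta,\qquad\Big\|\sum_tg_tg_t^*\Big\|\le\big(\sqrt{m/n}+2\big)^2\le(1+\eta)Lr.$$

Let $G$ be the $n\times k$ matrix formed by $k$ fixed vectors among the $g_t$. Put $s=(1-\eta)(1+\sqrt L)$ and $F=\sum_j(s_j(G)-s)_+$, where the $s_j(G)$ are the singular values. By the Marchenko--Pastur theorem, $F/n$ tends in probability to a positive constant. Moreover $F$ is a $1$-Lipschitz function of the standard Gaussian matrix $\sqrt n\,G$. Gaussian concentration gives $\P(F=0)\le e^{-cn^2}$ with $c=c(L,\eta)>0$.

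There are at most $(er)^k=e^{O(n\log r)}$ choices of $k$ vectors. So with probability tending to one, all of them have $\|G\|>s$. Every partition has a part with at least $k$ vectors. It remains to take $v_t=g_t/\sqrt{1+\eta}$ with $\eta$ small.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-main}

The theorem follows from a statement which compares every part, at every time, with the sum of what has arrived so far.

\begin{theo}\label{loewner}
Let $u>1$, $a=1-1/u$ and $0<b<a$. There is a polynomial time online rule, depending only on $u,b,r$, such that for all positive semi-definite $B_1,\dots,B_m$ of trace at most $1$, with probability at least $1-m\exp(-r(\sqrt a-\sqrt b)^2)$,
$$A_i(t)\prec uI+\frac1{br}S_t\qquad\text{for all }i\le r\text{ and }t\le m.$$
\end{theo}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\eta=\eps/5$ and $L=1/(r\delta)$. We apply Theorem~\ref{loewner} to the matrices $B_t/\delta$, whose sum is at most $LrI$, with
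$$u=1+\sqrt L+\eta,\qquad b=(1-\eta)^2a.$$
Since $a\ge\eta/2$, the probability of failure is at most $m\exp(-r\eta^3/2)\le1/m$.

Next, $L/a=Lu/(\sqrt L+\eta)\le u\sqrt L$ and $u\le(1+\eta)(1+\sqrt L)$. In case of success we therefore have
$$\frac{\|A_i\|}\delta\le u+\frac Lb\le\frac{u(1+\sqrt L)}{(1-\eta)^2}\le\frac{1+\eta}{(1-\eta)^2}(1+\sqrt L)^2.$$
For $\eta\le1/5$ the last fraction is at most $1+5\eta$, and $\delta(1+\sqrt L)^2=(1/\sqrt r+\sqrt\delta)^2$.
\end{proof}

\section{Proof of Theorem~\ref{loewner}}\label{sec-loewner}

The proof rests on the following result, which will be used again in Sections~\ref{sec-riesz} and~\ref{sec-choices}. Let $B_1,\dots,B_m$ be deterministic positive semi-definite matrices of trace at most $1$, and let $(\F_t)$ be a filtration on a finite probability space. Let $G_t\in\F_{t-1}$ be events, read as ``step $t$ is good''. Put $H_t=G_1\cap\dots\cap G_t$, with $H_0$ the whole space.

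\begin{theo}\label{conc}
Let $\phi,c\ge0$, and let $Y_1(t),\dots,Y_r(t)$ be adapted positive semi-definite matrices with $Y_i(0)=\phi I$. Suppose that for every $t$ the following hold on $H_t$.
\begin{enumerate}
\item[(A)] $Y_i(t)=P_i+\mathbf 1_{\{J=i\}}D_i$, where $P_i,D_i\succeq0$ are $\F_{t-1}$-measurable and $J\in\{0,1,\dots,r\}$ is $\F_t$-measurable.
\item[(B)] $\E[Y_i(t)\mid\F_{t-1}]\preceq Y_i(t-1)+c_iB_t$, where the $c_i\ge0$ are $\F_{t-1}$-measurable and $\sum_ic_i\le c$.
\end{enumerate}
Put $y_i(t)=\min\{1,\Tr(Y_i(t-1)B_t)\}$ and fix $\tau\le m$.
\begin{enumerate}
\item[(i)] If $c=0$ and $0<b<a:=1-\phi$, then
$$\P\Big(H_{\tau-1}\cap\Big\{\sum_iy_i(\tau)>(1-b)r\Big\}\Big)\le\exp\big(-r(\sqrt a-\sqrt b)^2\big).$$
\item[(ii)] If $\phi=0$ and $c\|S_m\|\le pr/3$, then
$$\P\Big(H_{\tau-1}\cap\Big\{\sum_iy_i(\tau)>pr\Big\}\Big)\le e^{-pr/3}.$$
\end{enumerate}
\end{theo}

\subsection{Notations}
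Put $\gamma=1/(br)$. The barrier at time $t$ is the deterministic matrix $U_t=uI+\gamma S_t$. As long as $A_i(t)\prec U_t$, we write
$$R_i(t)=(U_t-A_i(t))^{-1}.$$
Here and below, $\F_t$ is generated by the randomness of the first $t$ steps.

\subsection{Finding the probabilities}
The next lemma says with what probability a part can accept a matrix without increasing its resolvent on average. For rank one, computations of this kind appear in \cite{CMP}.

\begin{lem}\label{step}
Let $M\succ0$, $B\succeq0$, $\gamma\ge0$ and $q=\Tr(M^{-1}B)$. Put $R^0=(M+\gamma B)^{-1}$, so that $R^0\preceq M^{-1}$. If $q<1$, then $M+\gamma B-B\succ0$, its inverse $R^1$ satisfies $R^1\succeq R^0$, and
$$(1-\pi)R^0+\pi R^1\preceq M^{-1}\qquad\text{whenever }0\le\pi\le\gamma(1-q).$$
\end{lem}

\begin{proof}
After a congruence by $M^{-1/2}$ we may assume that $M=I$. Then all the matrices are functions of $B$, whose eigenvalues $x$ lie in $[0,q]$. We have $1+\gamma x-x\ge1-q>0$, which gives the first two assertions. Finally
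$$1-\frac{1-\pi}{1+\gamma x}-\frac\pi{1+\gamma x-x}=\frac{x\,\big(\gamma(1+\gamma x-x)-\pi\big)}{(1+\gamma x)(1+\gamma x-x)}\ge0.\qedhere$$
\end{proof}

We can now describe the rule. When $B_t$ arrives, compute
$$w_i=\big(1-\Tr(R_i(t-1)B_t)\big)_+,\qquad W=\sum_iw_i.$$
The step is good if $W\ge br$. In that case, assign $B_t$ to part $i$ with probability $\pi_i=w_i/W$. If the step is not good, the rule has failed: it places the remaining matrices arbitrarily, and we keep the $R_i$ constant from then on.

\subsection{Estimating the probability of failure}
At a good step we have $\pi_i\le\gamma w_i$. Apply Lemma~\ref{step} with $M=U_{t-1}-A_i(t-1)$ and $B=B_t$. By induction, $A_i(t)\prec U_t$ on $H_t$. The lemma also shows that $Y_i=R_i$ satisfies (A) and (B) with $\phi=1/u$ and $c=0$. In (A), $J$ is the chosen part, $P_i=R^0$ and $D_i=R^1-R^0$, with $D_i=0$ if $w_i=0$.

Since $w_i=1-y_i(t)$, step $\tau$ is bad exactly when $\sum_iy_i(\tau)>(1-b)r$. Theorem~\ref{conc}(i) bounds the probability that $\tau$ is the first bad step. Summing over $\tau\le m$ proves Theorem~\ref{loewner}.\qed

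\begin{Rq}
For matrices of rank one, the Sherman--Morrison formula updates all the resolvents in $O(rn^2)$ arithmetic operations per step.
\end{Rq}

\section{Proof of Theorem~\ref{conc}}\label{sec-conc}

\subsection{A product supermartingale}
Fix $\lambda>0$ and a positive semi-definite matrix $B$ of trace at most $1$. Define
$$Z_t(B)=\prod_{i=1}^r\big(1+\lambda\Tr(Y_i(t)B)\big).$$
We work on $H_t$, conditionally on $\F_{t-1}$. By (A), the $i$-th factor equals $x_i+\mathbf 1_{\{J=i\}}z_i$, with constants $x_i\ge1$ and $z_i\ge0$. The events $\{J=i\}$ are disjoint. Denoting their conditional probabilities by $\pi_i$, we get
$$\E[Z_t(B)\mid\F_{t-1}]=\Big(1+\sum_i\frac{\pi_iz_i}{x_i}\Big)\prod_ix_i\le\prod_i(x_i+\pi_iz_i).$$
Now $x_i+\pi_iz_i$ is the conditional mean of the $i$-th factor. By (B) it is at most
$$\big(1+\lambda\Tr(Y_i(t-1)B)\big)\big(1+\lambda c_i\Tr(B_tB)\big).$$
Hence
\begin{equation}\label{onestep}
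\E[Z_t(B)\mid\F_{t-1}]\le Z_{t-1}(B)\,e^{\lambda c\Tr(B_tB)}\qquad\text{on }H_t.
\end{equation}

\subsection{Estimating the tails}
Take $B=B_\tau$, which is allowed because $B_\tau$ is deterministic. We have $H_t\in\F_{t-1}$ and $H_t\subset H_{t-1}$, so \eqref{onestep} can be iterated up to time $\tau-1$. Moreover $Z_0\le(1+\lambda\phi)^r$ and $\Tr(S_{\tau-1}B_\tau)\le\|S_m\|$. By concavity, $1+\lambda x\ge(1+\lambda)^{\min(1,x)}$ for $x\ge0$. Therefore
$$\E\Big[\mathbf 1_{H_{\tau-1}}(1+\lambda)^{\sum_iy_i(\tau)}\Big]\le(1+\lambda\phi)^r\,e^{\lambda c\|S_m\|}.$$

For (ii), take $\lambda=1$ and use Markov's inequality together with $\log2>2/3$.

For (i), take $1+\lambda=a/b$. Then $(1+\lambda\phi)/(1+\lambda)=1-(a-b)\le e^{b-a}$, and $b\log(a/b)\le2\sqrt{ab}-2b$. It follows that
\begin{equation}\label{numeric}
\frac{1+\lambda\phi}{(1+\lambda)^{1-b}}\le\exp\big(b-a+b\log(a/b)\big)\le\exp\big(-(\sqrt a-\sqrt b)^2\big).
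\end{equation}
Markov's inequality completes the proof.\qed

\subsection{A deterministic rule}
If the matrices come from a known finite set, neither randomness nor a bound on the length of the sequence is needed.

\begin{prop}\label{det}
Let $u,a,b$ be as in Theorem~\ref{loewner}. Let $\mathcal B$ be a known set of fewer than $\exp(r(\sqrt a-\sqrt b)^2)$ positive semi-definite matrices of trace at most $1$. There is a deterministic online rule which ensures $A_i(t)\prec uI+S_t/(br)$ for all $i$ and $t$, for every sequence of elements of $\mathcal B$.
\end{prop}

\begin{proof}
Take $Y_i=R_i$, $1+\lambda=a/b$ and $\Psi_t=\sum_{B\in\mathcal B}Z_t(B)$. By \eqref{numeric}, $\Psi_0<(1+\lambda)^{(1-b)r}$. If $\Psi_{t-1}\le\Psi_0$, then $Z_{t-1}(B_t)<(1+\lambda)^{(1-b)r}$, so step $t$ is good. By \eqref{onestep} with $c=0$, some part $i$ with $w_i>0$ gives $\Psi_t\le\Psi_{t-1}$. Choose that part.
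\end{proof}

\begin{Rq}
Let the edges of a multigraph on $N$ vertices arrive one by one, and let $r\ge100\,\eps^{-2}\log N$ with $\eps\in(0,1]$. Apply Proposition~\ref{det} to the matrices $\frac12(e_x-e_y)(e_x-e_y)^*$, with $u=1+4/\eps$ and $b=1/(1+\eps)$; here $\sqrt a-\sqrt b\ge0.15\,\eps$. This colours the edges deterministically with $r$ colours so that, at all times, the Laplacian $\Delta_i$ of each colour class and the Laplacian $\Delta$ of the current graph satisfy
$$\Delta_i\preceq\frac{1+\eps}r\,\Delta+\frac{10}\eps\,I.$$
\end{Rq}

\section{Proof of Theorem~\ref{riesz}}\label{sec-riesz}

The barrier now moves downwards, and each accepted vector must create a new eigenvalue above it.

\subsection{Notations}
Put $B_t=v_tv_t^*$ and
$$\gamma=\frac{\sqrt\alpha-\alpha}\beta,\qquad U_t=\sqrt\alpha\,I-\gamma S_t\succeq\alpha I.$$
Let $V$ be the matrix whose columns are the $k$ vectors of a part, and let $U\succeq\alpha I$. We call the part \emph{admissible for $U$} if $V^*U^{-1}V\succ I_k$. The empty part is admissible. We need three observations.

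First, an admissible part satisfies $V^*V\succ\alpha I_k$, which is the desired Riesz bound. It stays admissible when $U$ decreases.

Second, compute the inertia of $\left(\begin{smallmatrix}U&V\\V^*&I_k\end{smallmatrix}\right)$ by its two Schur complements. This shows that the part is admissible if and only if $U-VV^*$ is invertible and has exactly $k$ negative eigenvalues.

Third, for an admissible part the Woodbury formula gives
\begin{equation}\label{woodbury}
(U-VV^*)^{-1}=U^{-1}-U^{-1}V(V^*U^{-1}V-I_k)^{-1}V^*U^{-1}\preceq\alpha^{-1}I.
\end{equation}

\subsection{Finding the probabilities}
Consider a part with sum $A$ which is admissible for $U_{t-1}$. Write $v=v_t$, $M=U_{t-1}-A$, $R=M^{-1}$ and $q=v^*Rv$.

Suppose that the part does not receive $v$. It is admissible for $U_{t-1}-s\gamma vv^*$ for all $s\in[0,1]$. So $\det(M-s\gamma vv^*)=(1-s\gamma q)\det M$ does not vanish there, and $1-\gamma q>0$. The new resolvent is
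$$R^0=R+\frac\gamma{1-\gamma q}\,Rvv^*R\succeq R.$$

Suppose that $q>1$ and that the part receives $v$. Then $M$ becomes $M-(1+\gamma)vv^*$, whose determinant has the opposite sign. By interlacing, there is exactly one more negative eigenvalue. So the enlarged part is admissible for $U_t$, and the new resolvent is
$$R^1=R-\frac{1+\gamma}{(1+\gamma)q-1}\,Rvv^*R\preceq R^0.$$
Consequently, if $0\le\pi\le\gamma(q-1)$,
\begin{equation}\label{substep}
(1-\pi)R^0+\pi R^1-R=\frac{\gamma\big((1+\gamma)q-1\big)-\pi}{(1-\gamma q)\big((1+\gamma)q-1\big)}\,Rvv^*R\succeq0.
\end{equation}

The rule is as follows. Let $R_i(t)=(U_t-A_i(t))^{-1}$, $q_i=v_t^*R_i(t-1)v_t$ and $W=\sum_i(q_i-1)_+$. The step is good if $W\ge1/\gamma$, and then $v_t$ goes to part $i$ with probability $(q_i-1)_+/W\le\gamma(q_i-1)_+$. A bad step is treated as in Section~\ref{sec-loewner}. On $H_t$, all the parts are admissible for $U_t$.

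\subsection{Estimating the probability of failure}
Put $h=\alpha^{-1}-1$ and
$$Y_i(t)=\frac{\alpha^{-1}I-R_i(t)}h.$$
By \eqref{woodbury} these matrices are positive semi-definite. They satisfy (A) because $R^1\preceq R^0$. They satisfy (B) with $c=0$ by \eqref{substep}, or by $R^0\succeq R$ when $q_i\le1$. The initial value is $\phi=1/(1+\sqrt\alpha)$, so that
$$a=\frac{\sqrt\alpha}{1+\sqrt\alpha}\ge\frac{\sqrt\alpha}2.$$

Since $v_t$ is a unit vector, $1-y_i(t)=(q_i-1)_+/h$. Thus step $t$ is bad exactly when $\sum_iy_i(t)>(1-b)r$, with $b=1/(r\gamma h)$. We have
$$\frac ba=\frac\beta{r(1-\sqrt\alpha)^2}\le\frac1{1+\eps}\qquad\text{and}\qquad1-\frac1{\sqrt{1+\eps}}\ge\frac\eps4.$$
By Theorem~\ref{conc}(i), the probability of a bad step is at most $m\exp(-r\sqrt\alpha\,\eps^2/32)\le1/m$.\qed

\section{Allocation with $d$ choices}\label{sec-choices}

We prove Theorem~\ref{choices}. Each part is divided into piles of levels $0,1,\dots,\ell$ and one overflow pile. Level $0$ imitates the rule of Section~\ref{sec-loewner}. Each further level costs about $1$ in norm, and raises the probability of refusal roughly to the power $d$.

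\subsection{Notations}
Since $\|A_i\|\le Lr\le r^{4/3}$, we may assume that $r$ is large in terms of $K$. Replacing $L$ by $\max(L,16)$ changes only $C_K$, so we assume $L\ge16$. Put $\Gamma=\sqrt L$ if $d=2$, and $\Gamma=1$ if $d\ge3$. Let
$$p_0=\frac1{\sqrt L}+\frac1L,\qquad\sigma_k=2^{1-d^k}16^{-k},\qquad\eps_k=140\sqrt\Gamma\,2^{-k}.$$
From $p_0\le5/16$ and $Lp_0^2\le25/16$ we get, for every $d\ge2$,
\begin{equation}\label{start}
dLp_0^{d-1}\le48\,\Gamma\,2^{-d}.
\end{equation}

Let $\ell\ge1$ be the least integer with $p_0\sigma_\ell\le r^{-2/3}$. As $p_0\sigma_k\le2^{-d^k}$, we have $\ell\le\log\log r/\log d+2$. Set $p_k=p_0\sigma_k$ for $k<\ell$, and $p_\ell=r^{-2/3}$. For $1\le k\le\ell$, inequality \eqref{start} gives
\begin{equation}\label{small}
dLp_{k-1}^{d-1}\le12\,\Gamma\,16^{1-k}.
\end{equation}
Using also $(\sigma_{k-1}/2)^d\le2^{-d^k}256^{1-k}$, it gives
\begin{equation}\label{recursion}
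\frac{12\,dLp_{k-1}^d}{\eps_k^2}\le\frac{576\cdot256}{140^2}\,64^{-k}\,2^{-d^k}p_0\le p_0\sigma_k\le p_k.
\end{equation}

The pile of level $k$ in part $i$ has a sum $A_i^k$, a barrier $U_i^k$ and a resolvent $R_i^k=(U_i^k-A_i^k)^{-1}$. Initially $U_i^k=u_kI$, where $u_0=\sqrt L$ and $u_k=1+\eps_k$ for $k\ge1$. Put $Y_i^0=R_i^0$. For $k\ge1$, put $a_k=1-1/u_k$ and
$$Y_i^k=\frac2{a_k}\Big(R_i^k-\frac1{u_k}I+\frac{U_i^k-u_kI}{u_k^2}\Big).$$
This matrix is initially zero. It is positive semi-definite, because $R_i^k\succeq(U_i^k)^{-1}$ and $1/x\ge1/u-(x-u)/u^2$ for $x,u>0$. Barriers will only increase, so we also have
\begin{equation}\label{dominate}
R_i^k\preceq\frac1{u_k}I+\frac{a_k}2Y_i^k.
\end{equation}

\subsection{The rule}
When $B=B_t$ arrives, define from the current state
$$f_i^0=\min\{1,\Tr(Y_i^0B)\},\qquad f_i^k=\mathbf 1_{\{\Tr(Y_i^kB)\ge1\}}\quad(k\ge1).$$
Let $i_1,\dots,i_d$ be the $d$ choices. At level $0$, choice $j$ \emph{refuses} with probability $f_{i_j}^0$, using an independent coin. At level $k\ge1$, it refuses if $f_{i_j}^k=1$.

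Find the lowest level at which some choice does not refuse, and put $B$ in the pile of that level belonging to the first such choice. If there is no such level, put $B$ in the overflow pile of $i_1$. In all cases, add $\gamma_i^kB$ to every barrier $U_i^k$, where
$$\gamma_i^0=\frac1{(1-p_0)r},\qquad\gamma_i^k=\frac2{a_k}\cdot\frac{d\,p_{k-1}^{d-1}f_i^{k-1}}r\quad(k\ge1).$$
Thus the update of a part involves the arriving matrix, but not the state of any other part.

A pile of level $0$ receives $B$ only if $\Tr(R_i^0B)<1$. By \eqref{dominate}, a pile of level $k\ge1$ receives $B$ only if
\begin{equation}\label{room}
\Tr(R_i^kB)\le\frac1{u_k}+\frac{a_k}2=1-\frac{a_k}2.
\end{equation}
By Lemma~\ref{step}, the inequality $A_i^k\prec U_i^k$ therefore always holds. For level $0$ it gives
$$\|A_i^0\|\le\sqrt L+L(1+p_0+2p_0^2)\le L+2\sqrt L+5.$$
For $k\ge1$ we have $1/a_k=1+1/\eps_k\le2^k$, so \eqref{small} gives $\|A_i^k\|\le1+\eps_k+384\,\Gamma\,8^{-k}$. Summing, we obtain
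\begin{equation}\label{piles}
\Big\|\sum_{k=0}^\ell A_i^k\Big\|\le L+2\sqrt L+5+\ell+195\,\Gamma.
\end{equation}
It remains to bound the overflow piles.

\subsection{Estimating the refusals}
Call step $t$ good if $\frac1r\sum_if_i^k\le p_k$ for every $k\le\ell$. This event belongs to $\F_{t-1}$. Let $\pi_i^k$ be the conditional probability that $B_t$ goes to the pile of level $k$ in part $i$. We check that, at a good step,
\begin{equation}\label{allowed}
\pi_i^k\le\gamma_i^k\big(1-\Tr(R_i^kB_t)\big)_+.
\end{equation}

For $k=0$, sum over the position of the first choice which does not refuse:
$$\pi_i^0\le\frac{1-f_i^0}r\,(1+p_0+p_0^2+\cdots)=\gamma_i^0(1-f_i^0).$$
For $k\ge1$, one of the choices must equal $i$, and all $d$ choices must refuse at level $k-1$. By independence,
$$\pi_i^k\le d\,\frac{f_i^{k-1}}r\,p_{k-1}^{d-1}=\frac{a_k}2\gamma_i^k.$$
If $\pi_i^k>0$, then \eqref{room} holds, and \eqref{allowed} follows.

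Now fix a level $k$. At most one of its piles receives $B_t$. By Lemma~\ref{step} and \eqref{allowed}, the family $(Y_i^k)_{i\le r}$ satisfies (A), with $J=0$ when $B_t$ goes elsewhere, and $\E[R_i^k(t)\mid\F_{t-1}]\preceq R_i^k(t-1)$ at good steps.

For $k=0$, (B) holds with $c=0$. We apply Theorem~\ref{conc}(i) with $a=1-1/\sqrt L$ and $b=1-p_0$. Here
$$r(\sqrt a-\sqrt b)^2\ge\frac{r(a-b)^2}4=\frac r{4L^2}\ge\frac{r^{1/3}}4.$$

For $k\ge1$, (B) holds with $c_i=2\gamma_i^k/(a_ku_k^2)$. Since $a_ku_k=\eps_k$, at a good step we have
$$\sum_ic_i\le c:=\frac{4d\,p_{k-1}^d}{\eps_k^2}.$$
By \eqref{recursion}, $c\|S_m\|\le p_kr/3$. As $f_i^k\le y_i(t)$, Theorem~\ref{conc}(ii) applies with $p=p_k\ge r^{-2/3}$.

Summing over the first bad step and over the levels, we conclude that
\begin{equation}\label{allgood}
\P(H_m)\ge1-m(\ell+1)\exp(-r^{1/3}/4).
\end{equation}

\subsection{Estimating the overflow}
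We use the usual exponential moment argument for matrix sums. Fix $i$, let $O(t)$ be the sum of its overflow pile, and let $\xi_t$ be the indicator that $B_t$ goes there. This requires that $i_1=i$ and that the second choice refuses at level $\ell$. So at a good step,
$$\P(\xi_t=1\mid\F_{t-1})\le\frac{p_\ell}r=r^{-5/3}.$$

Put $e^\theta=r^{1/3}$, $\kappa=r^{-4/3}$ and $\Phi_t=\Tr\exp(\theta O(t)-\kappa S_t)$. For $x\in[0,1]$, at a good step,
$$\E\big[e^{(\theta\xi_t-\kappa)x}\mid\F_{t-1}\big]\le e^{-\kappa x}\big(1+r^{-5/3}(e^\theta-1)x\big)\le1.$$
Hence $\E[e^{(\theta\xi_t-\kappa)B_t}\mid\F_{t-1}]\preceq I$. The Golden--Thompson inequality, $\Tr e^{X+X'}\le\Tr(e^Xe^{X'})$ for Hermitian $X,X'$, then gives $\E[\Phi_t\mid\F_{t-1}]\le\Phi_{t-1}$ on $H_t$. It follows that $\E[\mathbf 1_{H_m}\Phi_m]\le n$.

Since $\kappa\|S_m\|\le1$, we have $\Phi_m\ge e^{\theta\|O(m)\|-1}$. By Markov's inequality,
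$$\P\big(H_m\cap\{\|O(m)\|\ge3K+9\}\big)\le e\,n\,r^{-K-3}\le e\,r^{-3}.$$
We sum this over the $r$ parts and use \eqref{allgood}. For large $r$, with probability at least $1-1/r$, every overflow pile has norm less than $3K+9$. Together with \eqref{piles} and the bound on $\ell$, this proves Theorem~\ref{choices}.\qed

\end{document}
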